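\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Zon}{Zon}
\DeclareMathOperator{\Hom}{Hom}

\title{Gr\"obner degree bounds and toric varieties with mixed bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

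\begin{abstract}
Sturmfels conjectured that the ideal of a projective toric variety $X$ is generated in degree at most $\deg X$. We prove this, in every dimension and codimension, when all but at most one of the lines of the Gale diagram of $X$ carry vectors in both directions. For these varieties we show that every reduced Gr\"obner basis has degree at most $\deg X-\codim X+1$, and that this bound is sharp. The proof combines a bound for the Graver basis of an arbitrary integer matrix, obtained by counting lattice points in zonotopes, with a lower bound for the degree of $X$. As applications, we settle Sturmfels' conjecture for all Lawrence ideals and for self-dual toric varieties, and we bound the degrees of generators of coordinate rings of affine hypertoric varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the degrees of the equations of projective toric varieties. Let $\cA=\{a_1,\dotsc,a_n\}\subset\Zz^{d+1}$ be a set of distinct points on an affine hyperplane that misses the origin. Its \emph{toric ideal} $I_\cA\subset\Cc[x_1,\dotsc,x_n]$ is the kernel of the map $x_i\mapsto t^{a_i}$, and it defines a nondegenerate variety $X_\cA\subseteq\Pp^{n-1}$. Sturmfels conjectured that $I_\cA$ is generated in degree at most $\deg X_\cA$ (see \cite[\S 4]{Sturmfels-Equations}). This would follow from the conjecture of Eisenbud and Goto \cite{Eisenbud-Goto}, which predicts that the regularity of $I_\cA$ is at most $\deg X_\cA-\codim X_\cA+1$. The latter fails for arbitrary prime ideals \cite{McCullough-Peeva}, but it is open for toric ideals.

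The Eisenbud--Goto bound is known for curves \cite{GLP}, for arithmetically Cohen--Macaulay varieties \cite{Eisenbud-Goto}, for toric varieties of codimension two \cite{Peeva-Sturmfels}, and for simplicial toric varieties with at most one singular point \cite{Herzog-Hibi}, \cite{GGG}. Caviglia and Hilmer \cite{Caviglia-Hilmer} give weaker regularity bounds for toric varieties in terms of the degree. Less is known about Gr\"obner bases. Every reduced Gr\"obner basis of $I_\cA$ lies in a finite set of binomials, the \emph{Graver basis}. Sturmfels \cite[\S 4]{Sturmfels-Equations} bounded its degree by the product $\deg X_\cA\cdot\codim X_\cA$, and Petrovi\'c \cite{Petrovic} removed the second factor for rational normal scrolls.

We obtain the Eisenbud--Goto bound for the whole Graver basis under a sign condition on the Gale diagram of $\cA$. Let $L\subset\Zz^n$ be the lattice of linear relations among the $a_i$. The \emph{Gale vectors} $b_1,\dotsc,b_n\in L^*=\Hom(L,\Zz)$ are the restrictions of the coordinate functions to $L$. The following terminology is due to Petrovi\'c, Thoma, and Vladoiu \cite{PTV}.

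\begin{definition}
A \emph{bouquet} of $\cA$ is a maximal nonempty family of nonzero Gale vectors lying on a common line through the origin. A bouquet is \emph{mixed} if it contains vectors pointing in opposite directions.
\end{definition}

Zero Gale vectors belong to variables that occur in no relation, and we do not count them as a bouquet. Our main result is proved in Section \ref{sec-mixed}.

\begin{theorem}\label{thm-main}
Suppose that at most one bouquet of $\cA$ is not mixed. Then every binomial in the Graver basis of $I_\cA$ has degree at most
\[
\deg X_\cA-\codim X_\cA+1 .
\]
In particular, this bound holds for the minimal generators and for every reduced Gr\"obner basis of $I_\cA$.
\end{theorem}

There is no assumption on the dimension or the codimension, and $X_\cA$ need not be normal, simplicial, or arithmetically Cohen--Macaulay. The theorem does fall short of the two general conjectures. It says nothing about configurations with two or more non-mixed bouquets, and it does not bound the degrees of higher syzygies.

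The first ingredient of the proof applies to arbitrary integer matrices. For an $r\times m$ matrix $A$, we write $Z(A)$ for the sum of the absolute values of its $r\times r$ minors. This is the volume of the zonotope generated by the columns. In Section \ref{sec-matrices} we prove the following.

\begin{theorem}\label{thm-zonotope}
Let $A\in\Zz^{r\times m}$ have rank $r$ and no zero column. Then every element $g$ of the Graver basis of $A$ satisfies
\[
\|g\|_1\le Z(A)-(m-r)+1 .
\]
\end{theorem}

The proof applies the pigeonhole principle to the partial sums of a suitably ordered zero-sum sequence. This method was used by Lambert \cite{Lambert} for one row, and by Eisenbrand and Weismantel \cite{Eisenbrand-Weismantel} together with the Steinitz lemma. We confine the partial sums to generic translates of zonotopes. The lattice points in such translates also play a central role in \cite{Spenko-VdB} and \cite{HL-Sam}, and the related periodic hyperplane arrangement was used in \cite{BPS} to resolve unimodular Lawrence ideals. For recent bounds in integer programming in terms of $\sqrt{\det AA^{T}}$, or of the largest minor when there are few rows, see \cite{AAJO} and \cite{Kuhlmann-Xu}.

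To deduce Theorem \ref{thm-main}, we replace each bouquet by a single primitive vector. This produces an integer matrix $A$ with the same Graver basis as $\cA$, but it lowers the degrees of the Graver elements. The second ingredient, Proposition \ref{prop-degree}, shows that $\deg X_\cA$ exceeds $Z(A)$ by enough to make up the difference.

In Section \ref{sec-applications} we apply Theorem \ref{thm-main} to Lawrence ideals and to self-dual toric varieties, and we show that the bound is attained in every codimension and degree. We finish with a degree bound for the generators of coordinate rings of affine hypertoric varieties.

\section{Preliminaries}\label{sec-preliminaries}

\subsection{Graver bases and Gale diagrams}

We collect the facts about toric ideals that we need. A general reference is \cite{GBCP}. We write $[m]=\{1,\dotsc,m\}$.

Let $L\subseteq\Zz^m$ be a lattice. A sum $g=u+v$ is \emph{conformal} if $u_iv_i\ge0$ for all $i$. A nonzero $g\in L$ is a \emph{Graver element} if it is not a conformal sum of two nonzero elements of $L$. These elements form the \emph{Graver basis} of $L$, and every element of $L$ is a conformal sum of Graver elements. The Graver basis of an integer matrix is that of its integer kernel.

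Now let $L$ be the lattice of relations of $\cA$. Its rank is $c=\codim X_\cA$. An element $u\in L$ with positive and negative parts $u^+$ and $u^-$ gives a binomial $x^{u^+}-x^{u^-}\in I_\cA$. Since $\cA$ lies on an affine hyperplane, we have $b_1+\dotsb+b_n=0$, and this binomial is homogeneous of degree
\[
\deg(u)=\frac12\sum_{i=1}^n|b_i(u)| .
\]
Every reduced Gr\"obner basis of $I_\cA$ consists of binomials of Graver elements \cite[Chapter 4]{GBCP}.

We use two standard facts about Gale duality. Determinants are always taken with respect to a basis of the lattice in question. First, suppose that
\[
0\longrightarrow L\longrightarrow\Zz^m\xrightarrow{\;A\;}\Zz^r\longrightarrow0
\]
is exact, and that the first map has coordinates $\beta_1,\dotsc,\beta_m\in L^*$. Then complementary minors agree:
\begin{equation}\label{eq-minors}
|\det\beta_\tau|=|\det A_{[m]\setminus\tau}|\qquad\text{for all }\tau\subseteq[m]\text{ with }|\tau|=m-r .
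\end{equation}
Second, suppose that $w\in L^*_\Rr$ lies on no hyperplane spanned by Gale vectors of $\cA$. The complements of the $c$-element sets $\tau$ with $w\in\cone(b_\tau)$ are the maximal simplices of a regular triangulation of $\cA$ (see \cite[\S 5.4]{DRS}). The degree of $X_\cA$ is the normalized volume of $\cA$ in the lattice that $\cA$ generates \cite[Theorem 4.16]{GBCP}. Hence \eqref{eq-minors} gives
\begin{equation}\label{eq-degree}
\deg X_\cA=\sum_{|\tau|=c,\ w\in\cone(b_\tau)}|\det b_\tau| .
\end{equation}

The next lemma estimates sums of this shape in a plane.

\begin{lemma}\label{lem-plane}
Let $p_1,\dotsc,p_N$ be vectors with sum zero in a real plane with an area form $\omega$. Let $w$ be a nonzero vector that is not a multiple of any $p_i$. Then
\[
\sum_{i<k,\ w\in\cone(p_i,p_k)}|\omega(p_i,p_k)|\ \ge\ \frac12\sum_{k=1}^N|\omega(p_1,p_k)| .
\]
\end{lemma}

\begin{proof}
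Rotate $w$ in the positive direction across a ray $R$. The left side gains the pairs with $p_i\in R$ and $\omega(p_i,p_k)>0$, and it loses those with $p_i\in R$ and $\omega(p_i,p_k)<0$. The net change is $\sum_{p_i\in R}\omega(p_i,\sum_kp_k)=0$, so the left side does not depend on $w$.

We may assume that $p_1\ne0$ and that $w$ has just passed the ray of $p_1$. Then every pair $(p_1,p_k)$ with $\omega(p_1,p_k)>0$ is counted. Since $\sum_k\omega(p_1,p_k)=0$, these pairs contribute exactly the right side.
\end{proof}

\subsection{Lattice points in zonotopes}

Let $v_1,\dotsc,v_q\in\Zz^r$. A set $F\subseteq[q]$ is \emph{spanning}, or a \emph{basis}, if the vectors it indexes span, or form a basis of, $\Rr^r$. For a spanning set $F$ and a point $x\in\Rr^r$, put
\[
\Zon(F)=\sum_{i\in F}[0,1]\,v_i,\qquad
Y(F,x)=\{y\in\Zz^r\mid x-y\in\Zon(F)\}.
\]
Let $Z(F)$ be the sum of $|\det v_\sigma|$ over the bases $\sigma\subseteq F$.

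The hyperplanes spanned by subsets of the $v_i$, together with all their translates by $\Zz^r$, form a locally finite arrangement. A \emph{chamber} is a connected component of its complement.

\begin{lemma}\label{lem-zonotope}
If $x$ lies in a chamber, then $Y(F,x)$ has exactly $Z(F)$ elements, and it depends only on $F$ and the chamber.
\end{lemma}

\begin{proof}
By \cite{Shephard}, the zonotope $\Zon(F)$ is tiled by integer translates of the parallelepipeds $\Zon(\sigma)$, one for each basis $\sigma\subseteq F$. The coset $x+\Zz^r$ avoids the boundaries of the tiles, so it meets the tile of $\sigma$ in $|\det v_\sigma|$ points. No point of the coset meets such a boundary while $x$ moves within its chamber.
\end{proof}

\section{Graver Bases of Integer Matrices}\label{sec-matrices}

In this section we prove Theorem \ref{thm-zonotope}. We view a Graver element as a zero-sum sequence of lattice vectors, and we order the sequence by rounding a monotone path of real relations. The path begins along a circuit, which keeps the partial sums in a union of two smaller zonotopes. This, together with a grouping of parallel terms, accounts for the term $m-r$ in the bound.

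\begin{proof}[Proof of Theorem \ref{thm-zonotope}]
After changing the signs of some columns, we may assume that $g\ge0$. Form the sequence that contains $g_i$ copies of the $i$th column of $A$ for each $i$. It has length $\ell=\|g\|_1$ and sum zero, and no nonempty proper subsequence has sum zero.

\smallskip
\emph{Step 1: grouping the terms.} Sort the terms according to the ray that they span, and choose a longest term on each ray. This gives columns $v_1,\dotsc,v_p$ of $A$. Add columns $v_{p+1},\dotsc,v_q$ whose images form a basis of $\Rr^r/\mathrm{span}(v_1,\dotsc,v_p)$. We use the notation of Lemma \ref{lem-zonotope} for these vectors, and we put $E=[q]$.

Each of the other $m-q$ columns is nonzero, so it can be completed to a basis of $\Rr^r$ by some of the $v_i$. Thus $Z(A)\ge Z(E)+m-q$, and it suffices to prove that
\begin{equation}\label{eq-goal}
\ell\le Z(E)-(q-r-1).
\end{equation}

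For $i\le p$, list the terms on the ray of $v_i$ as $t_{i,1}v_i,\dotsc,t_{i,\ell_i}v_i$, where the $t_{i,k}\in(0,1]$ are rational. We call the numbers $t_{i,1}+\dotsb+t_{i,k}$, for $0\le k\le\ell_i$, the \emph{marks} of $i$, and we let $G_i$ be the largest one. For $i>p$ the only mark is $G_i=0$. Note that $\sum_iG_iv_i=0$.

\smallskip
\emph{Step 2: choosing a circuit.} Since $v_1,\dotsc,v_p$ satisfy a positive relation, some minimal dependent set $S\subseteq[p]$ supports a positive relation $\sum_{i\in S}\gamma_iv_i=0$. If two of $v_1,\dotsc,v_p$ point in opposite directions, we take $S$ to be such a pair. Put $\gamma_i=0$ for $i\notin S$. Scale $\gamma$ so that $\gamma\le G$ and $\gamma_j=G_j$ for some $j\in S$. Then $\gamma$ is rational. Choose a basis $B\subseteq E$ containing $S\setminus j$. Since $S$ is dependent, $j\notin B$.

We claim that $v_j$ and $v_k$ are linearly independent for every $k\notin S$. This is clear for $k>p$. If $k\le p$ and they are dependent, then they point in opposite directions. In that case $S$ was chosen to be a pair $\{j,j'\}$, and $v_k$ lies on the ray of $v_{j'}$. This forces $k=j'\in S$, a contradiction.

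\smallskip
\emph{Step 3: ordering the sequence.} Choose $\varepsilon\in\Rr^q$ with $\varepsilon_j=0$, such that the other coordinates are positive, smaller than all the $t_{i,k}$, and, together with $1$, linearly independent over $\Qq$. Put
\[
\zeta=\sum_{i\in E}\varepsilon_iv_i,\qquad \zeta_B=\sum_{i\in B}\varepsilon_iv_i .
\]
Neither point lies on a rational affine hyperplane, because $B$ and $E\setminus j$ are spanning. By choosing the $\varepsilon_i$ with $i\in B$ first and making the remaining ones small enough, we may assume that $\zeta$ and $\zeta_B$ lie in the same chamber.

Let $s:[0,2]\to\Rr^q$ be the path which is affine on $[0,1]$ and on $[1,2]$, with
\[
s(0)=\varepsilon,\qquad s(1)=\varepsilon+\gamma,\qquad s(2)=\varepsilon+G .
\]
Every coordinate of $s$ is nondecreasing, and $\sum_is_i(\theta)v_i=\zeta$ for all $\theta$. Let $\mu_i(\theta)$ be the largest mark of $i$ that is at most $s_i(\theta)$. The point
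\[
y(\theta)=\sum_{i\in E}\mu_i(\theta)v_i\in\Zz^r
\]
is the sum of a subsequence $T(\theta)$, consisting of an initial segment of the list on each ray. As $\theta$ increases, $T(\theta)$ grows from the empty sequence to the whole sequence.

The coordinate $s_j$ reaches its positive marks at rational times. For $i\ne j$, the coordinate $s_i$ reaches a mark only at times $\alpha+\alpha'\varepsilon_i$ with $\alpha,\alpha'\in\Qq$ and $\alpha'\ne0$. Hence no two coordinates reach new marks simultaneously, and $T(\theta)$ grows by one term at a time. It therefore runs through $\ell$ nested proper subsequences. Their sums are distinct, since the difference of two of them is a nonempty proper subsequence. So $y(\theta)$ takes at least $\ell$ values.

\smallskip
\emph{Step 4: counting the partial sums.} We have
\[
\zeta-y(\theta)=\sum_{i\in E}\bigl(s_i(\theta)-\mu_i(\theta)\bigr)v_i ,
\]
and all of the coefficients lie in $[0,1)$. For $\theta\le1$, the coefficient of $v_k$ equals $\varepsilon_k$ for every $k\notin B\cup j$, so $y(\theta)\in Y(B\cup j,\zeta_B)$. For $\theta\ge1$, the coefficient of $v_j$ is zero, so $y(\theta)\in Y(E\setminus j,\zeta)$. By Lemma \ref{lem-zonotope}, both of these sets contain $Y(B,\zeta_B)=Y(B,\zeta)$, and therefore
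\[
\ell\le Z(B\cup j)+Z(E\setminus j)-Z(B)
=Z(E)-\sum_{j\in\sigma\not\subseteq B\cup j}|\det v_\sigma| .
\]
The last sum runs over bases $\sigma\subseteq E$. There are $q-r-1$ indices $k\notin B\cup j$. By Step 2, each pair $\{j,k\}$ extends to a basis by elements of $B$. These bases are distinct, and each contributes at least $1$ to the sum. This proves \eqref{eq-goal}.
\end{proof}

\section{Toric Varieties with Mixed Bouquets}\label{sec-mixed}

In this section we prove Theorem \ref{thm-main}. Until the final proof, we assume that $c=\codim X_\cA\ge2$ and that at most one bouquet of $\cA$ is not mixed.

\subsection{The bouquet matrix}

Number the bouquets $1,\dotsc,m$ so that the first $m-1$ are mixed. For each $j$, let $\beta_j\in L^*$ be the primitive lattice vector in the direction of some Gale vector of the $j$th bouquet. Every nonzero Gale vector is an integer multiple of one $\beta_j$.

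Since $L$ is saturated in $\Zz^n$, the Gale vectors generate $L^*$, and so do the $\beta_j$. Hence $\beta=(\beta_1,\dotsc,\beta_m)$ fits into an exact sequence
\[
0\longrightarrow L\xrightarrow{\;\beta\;}\Zz^m\xrightarrow{\;A\;}\Zz^{m-c}\longrightarrow0 .
\]
We call $A$ the \emph{bouquet matrix}. A sum in $L$ is conformal in the coordinates $b_i$ exactly when it is conformal in the coordinates $\beta_j$. Thus $\beta$ identifies the Graver bases of $\cA$ and $A$, as observed in \cite{PTV}. By \eqref{eq-minors},
\[
Z(A)=\sum_{\tau\subseteq[m],\ |\tau|=c}|\det\beta_\tau| .
\]

Discard the zero Gale vectors, and replace each Gale vector $\pm k\beta_j$, with $k\ge1$, by $k$ copies of $\pm\beta_j$. This changes neither $\deg(u)$ nor, by multilinearity, the right side of \eqref{eq-degree}. The resulting list can be written as
\begin{equation}\label{eq-list}
\beta_1,\,-\beta_1,\ \dotsc,\ \beta_{m-1},\,-\beta_{m-1},\ p_1,\dotsc,p_N ,
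\end{equation}
where $p_1=\beta_m$ and $p_1+\dotsb+p_N=0$. This is the only place where we use the hypothesis on the bouquets.

\begin{definition}
The \emph{excess} of $u\in L_\Rr$ is
\[
e(u)=\frac12\sum_{k=1}^N|p_k(u)|-|\beta_m(u)| .
\]
\end{definition}

We have $e(-u)=e(u)$. Since $p_2+\dotsb+p_N=-\beta_m$, the triangle inequality gives $e(u)\ge0$. Moreover,
\begin{equation}\label{eq-excess}
\deg(u)=\|\beta(u)\|_1+e(u)\qquad\text{for all }u\in L .
\end{equation}

For $\rho\subseteq[m]$ with $|\rho|=c-1$, define $z_\rho\in L$ by requiring that $b(z_\rho)=\det(b,\beta_\rho)$ for all $b\in L^*$. It is zero if the vectors $\beta_\rho$ are dependent, and otherwise it spans their common kernel in $L_\Rr$. The following lemma uses the conformal decomposition into circuits, as in \cite[Chapter 4]{GBCP}.

\begin{lemma}\label{lem-excess}
Every Graver element $g\in L$ satisfies $e(g)\le\sum_{|\rho|=c-1}e(z_\rho)$.
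\end{lemma}

\begin{proof}
Let $C\subset L_\Rr$ be the cone of those $u$ for which each $\beta_j(u)$ is zero or has the same sign as $\beta_j(g)$. In particular, $\beta_j$ vanishes on $C$ when $\beta_j(g)=0$. This cone is pointed and contains $g$, and $e$ is linear on it.

Each extreme ray of $C$ lies in the common kernel of $c-1$ independent $\beta_j$, so it is spanned by some $\pm z_\rho$. Distinct rays give distinct $\rho$. We can therefore write $g=\sum_k\lambda_kr_k$, where $\lambda_k>0$, $r_k=\pm z_{\rho_k}\in C$, and the $\rho_k$ are distinct. If some $\lambda_k>1$, then $g=r_k+(g-r_k)$ is a conformal sum of nonzero elements of $L$, which is impossible. Hence all $\lambda_k\le1$, and
\[
e(g)=\sum_k\lambda_ke(z_{\rho_k})\le\sum_\rho e(z_\rho).\qedhere
\]
\end{proof}

\subsection{A lower bound for the degree}

We now show that the sum in Lemma \ref{lem-excess} is accounted for in the degree of $X_\cA$.

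\begin{proposition}\label{prop-degree}
With the notation above,
\[
\deg X_\cA\ \ge\ Z(A)+\sum_{|\rho|=c-1}e(z_\rho) .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq-degree} to the list \eqref{eq-list}. A nonzero term uses some number $h$ of the vectors $p_k$, together with one of $\pm\beta_j$ for each $j$ in a set $\pi\subseteq[m-1]$ of size $c-h$. Fix $\pi$ and these $p_k$, and expand $w$ in the resulting basis of $L_\Rr^*$. If the coefficients of the $p_k$ are all positive, then exactly one choice of signs gives a cone containing $w$. Otherwise no choice does. We discard the terms with $h\ge3$ and evaluate the rest.

The terms with $h=0$ contribute
\[
\sum_{\pi\subseteq[m-1],\ |\pi|=c}|\det\beta_\pi| .
\]

Next let $h=1$, and fix $\pi$ with $\beta_\pi$ independent. The coefficient of $p_k$ in $w$ is $w(z_\pi)/p_k(z_\pi)$, and the absolute value of the determinant is $|p_k(z_\pi)|$. So we sum $|p_k(z_\pi)|$ over those $k$ for which $p_k(z_\pi)$ has the sign of $w(z_\pi)$. Since $\sum_kp_k=0$, the contribution of $\pi$ is
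\[
\frac12\sum_k|p_k(z_\pi)|=|\det\beta_{\pi\cup m}|+e(z_\pi).
\]

Finally let $h=2$, and again fix $\pi$ with $\beta_\pi$ independent. The plane $L^*_\Rr/\mathrm{span}(\beta_\pi)$ carries the area form $\omega(b,b')=\det(b,b',\beta_\pi)$. The contribution of $\pi$ is the left side of Lemma \ref{lem-plane} for the images of $w$ and the $p_k$. As $p_1=\beta_m$, it is at least
\[
\frac12\sum_k|\det(\beta_m,p_k,\beta_\pi)|=\frac12\sum_k|p_k(z_{\pi\cup m})|=e(z_{\pi\cup m}).
\]
The last equality holds because $\beta_m(z_{\pi\cup m})=0$.

When $\beta_\pi$ is dependent, all of these expressions vanish. In the three cases together, each $|\det\beta_\tau|$ with $|\tau|=c$ and each $e(z_\rho)$ with $|\rho|=c-1$ occurs exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use induction on $c$. There is nothing to prove if $c=0$. If $c=1$, the Graver basis consists, up to sign, of the equation of the hypersurface $X_\cA$, and the bound is an equality. Let $c\ge2$, and let $g\in L$ be a Graver element.

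Suppose first that the bouquet matrix $A$ has no zero column. Its kernel has rank $c$. By \eqref{eq-excess}, Theorem \ref{thm-zonotope}, Lemma \ref{lem-excess}, and Proposition \ref{prop-degree},
\[
\deg(g)=\|\beta(g)\|_1+e(g)\le Z(A)-c+1+\sum_\rho e(z_\rho)\le\deg X_\cA-c+1 .
\]

Now suppose that the $j$th column of $A$ is zero. This includes the case $m=c$. Then there is an $f\in L$ with $\beta_j(f)=1$ and $\beta_i(f)=0$ for all $i\ne j$. We have $L=\Zz f\oplus L'$ with $L'=\ker\beta_j$. The vector $f$ is supported on the $j$th bouquet, and $L'$ is the lattice of relations of the configuration $\cA'$ formed by the remaining points. Since these supports are disjoint, either $g=\pm f$ or $g$ is a Graver element of $L'$.

The bouquets of $\cA'$ are the other bouquets of $\cA$, so the theorem holds for $\cA'$ by induction. Put $\delta=\deg(f)$ and $\delta'=\deg X_{\cA'}$. The sum \eqref{eq-degree} factors and gives $\deg X_\cA=\delta\delta'$. We have $\delta\ge2$ because the points of $\cA$ are distinct, and $\delta'\ge c$ because $X_{\cA'}$ is nondegenerate of codimension $c-1$. It follows that
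\[
\deg(g)\le\max\{\delta,\ \delta'-c+2\}\le\delta\delta'-c+1 .\qedhere
\]
\end{proof}

The following example shows that the excess term in Proposition \ref{prop-degree} is needed.

\begin{example}
Take the Gale vectors $e_1,e_1,-e_1,e_2,e_2,-e_2,-e_1-e_2$ in $\Zz^2$. There are three bouquets, and the last one is not mixed. The variety $X_\cA\subset\Pp^6$ has codimension $2$ and degree $4$. Up to sign, its Graver basis is
\[
x_1x_2-x_3x_7,\qquad x_4x_5-x_6x_7,\qquad x_1x_2x_6-x_3x_4x_5 .
\]
Here $A=(1\ 1\ 1)$ and $Z(A)=3$. The three binomials correspond to the three vectors $z_\rho$, and their excesses are $0$, $0$, and $1$. Equality holds in both Proposition \ref{prop-degree} and Theorem \ref{thm-main}.
\end{example}

\begin{remark}
Proposition \ref{prop-degree} fails without a hypothesis on the bouquets. The twisted cubic has the Gale vectors $(1,0),(-2,1),(1,-2),(0,1)$, which form four non-mixed bouquets. Its bouquet matrix has $Z(A)=10$, while its degree is $3$. A proof of Sturmfels' conjecture in general will therefore need a finer count than the one in Section \ref{sec-matrices}.
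\end{remark}

\section{Applications of Theorem \ref{thm-main}}\label{sec-applications}

In this section we treat two classes of toric varieties whose bouquets are all mixed, and then we turn to hypertoric varieties. Throughout, $A\in\Zz^{r\times m}$ is a matrix with $m>r$ whose columns $a_1,\dotsc,a_m$ are nonzero and generate $\Zz^r$.

\subsection{Lawrence ideals and self-dual toric varieties}

The \emph{Lawrence lifting} $\Lambda(A)$ consists of the $2m$ points $(a_i,e_i)$ and $(0,e_i)$ of $\Zz^r\oplus\Zz^m$. Its toric ideal is the \emph{Lawrence ideal}
\[
I_{\Lambda(A)}=\bigl\langle x^{u^+}y^{u^-}-x^{u^-}y^{u^+}\ \big|\ u\in\Zz^m,\ Au=0\bigr\rangle .
\]
This ideal is minimally generated by the binomials of the Graver elements of $A$, taken up to sign \cite[Theorem 7.1]{GBCP}. A zero column would only add the linear form $x_i-y_i$, so nothing is lost by excluding it.

\begin{corollary}\label{cor-lawrence}
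The Lawrence ideal $I_{\Lambda(A)}$ is generated in degree at most
\[
\deg X_{\Lambda(A)}-\codim X_{\Lambda(A)}+1=Z(A)-(m-r)+1 .
\]
\end{corollary}

\begin{proof}
The relations of $\Lambda(A)$ are the vectors $(u,-u)$ with $Au=0$. Its Gale vectors therefore come in opposite pairs, and Theorem \ref{thm-main} applies. The codimension is $m-r$, and the degree is $Z(A)$ by \eqref{eq-minors} and \eqref{eq-degree}.
\end{proof}

\begin{example}\label{ex-sharp}
Let $c,k\ge1$, and let $A=(1\ \cdots\ 1\ k)$ have $c+1$ columns. Then $X_{\Lambda(A)}$ has codimension $c$ and degree $c+k$. The vector $(k,0,\dotsc,0,-1)$ is a Graver element of $A$, so $x_1^ky_{c+1}-y_1^kx_{c+1}$ is a minimal generator of degree $k+1$. Thus the bounds in Theorems \ref{thm-main} and \ref{thm-zonotope} are attained in every codimension $c\geq 1$ and every degree greater than $c$.
\end{example}

A projective variety is \emph{self-dual} if it is projectively equivalent to its dual variety. Suppose that $\cA$ is not a pyramid, that is, that no Gale vector is zero. Bourel, Dickenstein, and Rittatore \cite[\S 4]{BDR} showed that $X_\cA$ is then self-dual if and only if the Gale vectors on each line through the origin sum to zero. This class is strictly larger than the class of non-pyramidal Lawrence liftings.

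\begin{corollary}\label{cor-selfdual}
If $X_\cA$ is self-dual, then every reduced Gr\"obner basis of $I_\cA$ has degree at most $\deg X_\cA-\codim X_\cA+1$.
\end{corollary}

\begin{proof}
The dual variety of a cone lies in a hyperplane, whereas $X_\cA$ does not. So $X_\cA$ is not a cone, and $\cA$ is not a pyramid. By the criterion above, every bouquet sums to zero and is therefore mixed. Now apply Theorem \ref{thm-main}.
\end{proof}

Corollaries \ref{cor-lawrence} and \ref{cor-selfdual} give the part of the Eisenbud--Goto bound that concerns generators. The higher syzygies of Lawrence ideals are known when $A$ is unimodular \cite{BPS}, but our argument does not reach them in general.

\begin{question}
Is the Castelnuovo--Mumford regularity of $I_{\Lambda(A)}$ always at most $Z(A)-(m-r)+1$?
\end{question}

\subsection{Hypertoric varieties}

Let $T=(\Cc^\times)^r$ act on $\Cc[x_1,\dotsc,x_m,y_1,\dotsc,y_m]$ so that $x_i$ has weight $a_i$ and $y_i$ has weight $-a_i$. The moment map of this action is $\mu=\sum_ix_iy_i\,a_i$. The \emph{affine hypertoric variety} of $A$ is the spectrum of the invariant ring $\Cc[\mu^{-1}(0)]^T$ (see \cite{Hausel-Sturmfels}). We give all the variables degree one.

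\begin{corollary}\label{cor-hypertoric}
The algebras $\Cc[x,y]^T$ and $\Cc[\mu^{-1}(0)]^T$ are generated in degree at most $Z(A)-(m-r)+1$.
\end{corollary}

\begin{proof}
The ring $\Cc[x,y]^T$ is spanned by monomials. Each of them is a monomial in the products $x_iy_i$ times some $x^{u^+}y^{u^-}$ with $Au=0$. Writing $u$ as a conformal sum of Graver elements $g$ factors $x^{u^+}y^{u^-}$ into the invariants $x^{g^+}y^{g^-}$. These have degree $\|g\|_1$, which satisfies the bound by Theorem \ref{thm-zonotope}. Since $A$ has no zero column, $\|g\|_1\ge2$, so the quadrics $x_iy_i$ satisfy the bound as well. Finally, $\Cc[\mu^{-1}(0)]^T$ is a graded quotient of $\Cc[x,y]^T$, because taking $T$-invariants is exact.
\end{proof}

\begin{thebibliography}{AAJO26}

\bibitem[AAJO26]{AAJO}
I.~Aliev, G.~Averkov, W.~Jones, and T.~Oertel,
\emph{Optimal proximity bound and product function estimates in integer linear programming},
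arXiv:2606.13579 (2026).

\bibitem[BDR11]{BDR}
M.~Bourel, A.~Dickenstein, and A.~Rittatore,
\emph{Self-dual projective toric varieties},
J. Lond. Math. Soc. (2) \textbf{84} (2011), 514--540.

\bibitem[BPS01]{BPS}
D.~Bayer, S.~Popescu, and B.~Sturmfels,
\emph{Syzygies of unimodular Lawrence ideals},
J. Reine Angew. Math. \textbf{534} (2001), 169--186.

\bibitem[CH26]{Caviglia-Hilmer}
G.~Caviglia and K.~Hilmer,
\emph{Bounds for regularity of toric varieties in terms of multiplicity},
arXiv:2610.03368 (2026).

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos,
\emph{Triangulations},
Algorithms and Computation in Mathematics 25, Springer, 2010.

\bibitem[EG84]{Eisenbud-Goto}
D.~Eisenbud and S.~Goto,
\emph{Linear free resolutions and minimal multiplicity},
J. Algebra \textbf{88} (1984), 89--133.

\bibitem[EW20]{Eisenbrand-Weismantel}
F.~Eisenbrand and R.~Weismantel,
\emph{Proximity results and faster algorithms for integer programming using the Steinitz lemma},
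ACM Trans. Algorithms \textbf{16} (2020), Art.~5.

\bibitem[GGG26]{GGG}
I.~Garc\'ia-Marco, P.~Gimenez, and M.~Gonz\'alez-S\'anchez,
\emph{Castelnuovo--Mumford regularity of toric varieties with at most one singular point},
arXiv:2603.18162 (2026).

\bibitem[GLP83]{GLP}
L.~Gruson, R.~Lazarsfeld, and C.~Peskine,
\emph{On a theorem of Castelnuovo, and the equations defining space curves},
Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[HH03]{Herzog-Hibi}
J.~Herzog and T.~Hibi,
\emph{Castelnuovo--Mumford regularity of simplicial semigroup rings with isolated singularity},
Proc. Amer. Math. Soc. \textbf{131} (2003), 2641--2647.

\bibitem[HLS20]{HL-Sam}
D.~Halpern-Leistner and S.~V. Sam,
\emph{Combinatorial constructions of derived equivalences},
J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[HS02]{Hausel-Sturmfels}
T.~Hausel and B.~Sturmfels,
\emph{Toric hyperk\"ahler varieties},
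Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[KX26]{Kuhlmann-Xu}
S.~Kuhlmann and L.~Xu,
\emph{Sharp proximity bounds for integer programs with few rows},
arXiv:2611.14052 (2026).

\bibitem[Lam87]{Lambert}
J.-L. Lambert,
\emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 39--40.

\bibitem[MP18]{McCullough-Peeva}
J.~McCullough and I.~Peeva,
\emph{Counterexamples to the Eisenbud--Goto regularity conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem[Pet08]{Petrovic}
S.~Petrovi\'c,
\emph{On the universal Gr\"obner bases of varieties of minimal degree},
Math. Res. Lett. \textbf{15} (2008), 1211--1221.

\bibitem[PS98]{Peeva-Sturmfels}
I.~Peeva and B.~Sturmfels,
\emph{Syzygies of codimension 2 lattice ideals},
Math. Z. \textbf{229} (1998), 163--194.

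\bibitem[PTV18]{PTV}
S.~Petrovi\'c, A.~Thoma, and M.~Vladoiu,
\emph{Bouquet algebra of toric ideals},
J. Algebra \textbf{512} (2018), 493--525.

\bibitem[She74]{Shephard}
G.~C. Shephard,
\emph{Combinatorial properties of associated zonotopes},
Canad. J. Math. \textbf{26} (1974), 302--321.

\bibitem[Stu96]{GBCP}
B.~Sturmfels,
\emph{Gr\"obner bases and convex polytopes},
University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[Stu97]{Sturmfels-Equations}
B.~Sturmfels,
\emph{Equations defining toric varieties},
Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 437--449.

\bibitem[SV17]{Spenko-VdB}
\v{S}.~\v{S}penko and M.~Van den Bergh,
\emph{Non-commutative resolutions of quotient singularities for reductive groups},
Invent. Math. \textbf{210} (2017), 3--67.

\end{thebibliography}

\end{document}
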